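\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\tv}{\tilde\vartheta}
\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Lorenz attractor and chaotic long time dynamics in a quasi-geostrophic ocean-atmosphere model with radiation balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

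\begin{document}
\maketitle

\begin{abstract}
We prove that the partial differential equations of a mid-latitude ocean-atmosphere model can be chaotic when driven only by a steady, uniform meridional temperature gradient. We first consider a two-layer quasi-geostrophic atmosphere over a motionless ocean. In an open parameter regime, all solutions with a glide symmetry converge to a five-dimensional inertial manifold, on which the equations are $C^1$-close to the complex Lorenz equations with the classical parameters $10,\,28,\,8/3$. Their global attractor contains a circle of Lorenz attractors, which is asymptotically stable also under non-symmetric perturbations. For the complete model, with $\beta$-effect, friction, a wind-driven ocean basin and Stefan-Boltzmann radiation, we deduce positive topological entropy on an open set of parameters.
\end{abstract}
\noindent\textit{MSC}: 35B41, 35B42, 37D45, 76U60, 86A08

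\section{Introduction}

Since the work of Lorenz \cite{Lorenz}, the limited predictability of weather and the natural variability of climate have been attributed to deterministic chaos. At the mid-latitudes its source is taken to be baroclinic instability, which turns the temperature contrast between equator and pole into irregular waves. The evidence comes from experiments, formal expansions and simulations of spectral truncations. The low-order truncations have little mathematical justification \cite{deSwart}.

We study this question for the coupled ocean-atmosphere model MAOOAM \cite{VDDG,MAOOAM}, in the viscous form analysed by Fornasaro, Kuna and Carigi \cite{FKC}. They prove well-posedness and the existence of a finite-dimensional global attractor and of determining modes. These results bound the complexity of the dynamics from above, and leave open whether it is chaotic, as the simulations of \cite{VDDG} suggest. We exhibit a regime in which the long time dynamics can be identified, and in which it is that of the Lorenz equations.

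We begin with a core system, in which the atmosphere exchanges heat with an ocean at rest and the radiation is linearized. We prove the following.
\begin{enumerate}
\item Within the class of solutions with a glide symmetry, and for data of any size, there is a five-dimensional inertial manifold. The vector field on it is arbitrarily $C^1$-close to the Lorenz field with complex wave amplitudes (Theorem~\ref{thm:IM}).
\item The global attractor of this class consists of the zonal translates of the attractor of a three-dimensional flow. That flow has a singular hyperbolic Lorenz attractor with SRB measures. The union of its translates attracts an open set of initial data, with no symmetry imposed (Theorem~\ref{thm:att}).
\item The complete model has positive topological entropy on an open set of parameters (Theorem~\ref{thm:full}).
\end{enumerate}

Three facts lie behind the proofs. First, when the gravest wave is close to the short-wave cutoff of baroclinic instability, a combination of enstrophy and energy is unaffected by the shear and by the nonlinearity, and it controls everything except that wave. This gives bounds that are uniform as the shear tends to infinity. Second, the thermal inertia of the ocean raises the effective Prandtl number from at most $2$ to Lorenz's value $10$. Third, all other waves oscillate too fast for the ocean to follow, so the heat exchange damps them strongly. This opens the spectral gap needed for an inertial manifold.

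We stress the scope of the results. We hold the two walls of the channel at different temperatures, whereas \cite{FKC} takes them equal. Our regime is asymptotic (large shear and heat exchange, small $\beta$, friction and thermal diffusion) and is not that of the Earth. For the complete model we prove positive entropy, but not the existence of an SRB measure. Finally, we use Tucker's computer-assisted theorem \cite{Tucker} on the Lorenz equations; our own arguments involve no numerics.

\subsection{Previous results on related models}

Pedlosky \cite{Ped} formally derived amplitude equations for weakly dissipative baroclinic waves near marginal stability. Their chaotic behaviour and their relation to the real and complex Lorenz equations were found in \cite{PF,GM,FGM}, and their range of validity was explored numerically in \cite{KP}. Our scaling, and the idea that it leads to Lorenz's equations, come from these works. What we add is a global reduction, valid for all times, and the use of the ocean to reach the classical parameters.

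For the two-layer equations with uniform shear, the first bifurcation to periodic waves is analysed rigorously in \cite{CHOW}. A global attractor and an inertial manifold are constructed in \cite{FPTZ} under higher-order dissipation. In other fluid equations, complicated dynamics has been obtained from specially constructed forcing: see \cite{Vak} for the Boussinesq system and the recent preprint \cite{NS} for the Navier-Stokes equations. We know of no earlier proof of chaos generated by baroclinic instability in a partial differential equation.

Several tools are borrowed. The energy-enstrophy argument is in the spirit of Marchioro \cite{Mar}, and the test function in Proposition~\ref{prop:abs} is a background profile as in \cite{DC}. The corrected energy in Lemma~\ref{lem:lin} is of hypocoercive type \cite{Vil}. The appendix follows the cone method \cite{MPS,Zelik}, and Section~\ref{sec:full} uses topological horseshoes \cite{KY}.

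\section{Description of the model, domain and boundary conditions}

\subsection{The equations of the model}

The ocean occupies the rectangle $\Omega_o=(0,2\pi/k)\times(0,\pi/l)$. The atmosphere occupies the channel $\Omega$ obtained by making $x$ periodic. We choose the unit of length so that $k^2+l^2=1$. Let $A$ and $A_o$ denote $-\Delta$ with Dirichlet conditions on $\Omega$ and $\Omega_o$, and let $J(f,g)=f_xg_y-f_yg_x$.

Let $\psi$ be the barotropic streamfunction of the atmosphere and $\varphi$ the streamfunction of the ocean. We measure temperatures in units in which $T_a$ equals, up to a constant, half the difference of the upper and lower atmospheric streamfunctions. We write
\[
T_a=T_*+\tau,\qquad T_o=T_*+\theta,\qquad T_*(y)=T_0-Uy .
\]
Thus $U$ is both the imposed temperature gradient and the vertical shear. Eliminating the vertical velocity from the equations of \cite[Section 2.1]{FKC} gives
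\begin{equation}\tag{M}\label{M}
\begin{aligned}
&\p_tA\psi+J(\psi,A\psi)+J(\tau,A\tau)+U\p_xA\tau+\nu A^2\psi=\beta\p_x\psi-\tfrac{k_d}2\mathcal W,\\
&\p_t(A+F)\tau+J(\psi,A\tau)+J(\tau,(A-F)\psi)+U\p_x(A-F)\psi+\nu A^2\tau\\
&\hspace{3cm}=\beta\p_x\tau+\tfrac{k_d}2\mathcal W-(2k_d'+F\kappa)A\tau+F\lambda_0(\theta-\tau)+F\mathcal Q_a,\\
&\p_t(A_o+L_R^{-2})\varphi+J(\varphi,A_o\varphi)+r_oA_o\varphi+\nu A_o^2\varphi=\beta\p_x\varphi+d\,\mathcal W,\\
&\gamma\big(\p_t\theta+J(\varphi,\theta)-U\p_x\varphi\big)+\kappa A_o\theta=\lambda_0(\tau-\theta)+\mathcal Q_o,
\end{aligned}
\end{equation}
where $\mathcal W=A(\psi-\tau)-A_o\varphi$. Here $F$ is the Froude number, $L_R$ the oceanic deformation radius, $\nu$ the viscosity and $\kappa$ the thermal diffusivity. Further, $\gamma$ is the ratio of the heat capacities of ocean and atmosphere, $\lambda_0$ is the heat exchange rate, and $k_d,k_d',d,r_o\ge0$ are friction coefficients. The four unknowns, and the Laplacians of $\psi,\tau,\varphi$, vanish on the boundary of their domains.

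With emissivity $\epsilon_a\in(0,1]$, the radiation terms are
\[
\mathcal Q_a=\epsilon_a\sigma_B\big(|T_o|^3T_o-2|T_a|^3T_a\big)+R_a,\qquad
\mathcal Q_o=\sigma_B\big(\epsilon_a|T_a|^3T_a-|T_o|^3T_o\big)+R_o .
\]
We take the short-wave radiation to be
\[
R_a=\epsilon_a\sigma_BT_*^4+\tilde R_a,\qquad R_o=(1-\epsilon_a)\sigma_BT_*^4+\tilde R_o .
\]
For $\tilde R_a=\tilde R_o=0$ this is the steady, zonally symmetric insolation whose radiative equilibrium is $T_*$. The optional terms $\tilde R_i(x,y,T_i)$ are bounded and Lipschitz, and allow for albedo feedback. We parametrize $\sigma_B$ by the radiative damping rate $h=4\sigma_BT_0^3$, and set
\[
h_a=\epsilon_ah,\qquad h_o=(1-\epsilon_a)h,\qquad \lambda=\lambda_0+\epsilon_ah .
\]

\subsection{The core system and the parameter regime}

As
\begin{equation}\label{small}
\varsigma:=|\beta|+k_d+k_d'+d+\kappa+T_0^{-1}+\sup|\tilde R_a|+\sup|\tilde R_o|
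\end{equation}
tends to zero with $h$ fixed, \eqref{M} formally reduces to the \emph{core system}
\begin{equation}\tag{C}\label{C}
\begin{aligned}
&\p_tA\psi+J(\psi,A\psi)+J(\tau,A\tau)+U\p_xA\tau+\nu A^2\psi=0,\\
&\p_t(A+F)\tau+J(\psi,A\tau)+J(\tau,(A-F)\psi)+U\p_x(A-F)\psi+\nu A^2\tau\\
&\hspace{7cm}+Fh_a\tau+F\lambda(\tau-\theta)=0,\\
&\gamma\p_t\theta+h_o\theta+\lambda(\theta-\tau)=0 .
\end{aligned}
\end{equation}
This is Phillips' two-layer model over a slab ocean. Throughout we work in the following open set of parameters.

\begin{assumption}\label{ass}
With $r:=U^2(F-1)$ and a sufficiently large absolute constant $\lambda_*$,
\[
\lambda>\lambda_*,\quad U>\lambda^3,\qquad |l^2-\tfrac23|,\ |\nu-10|,\ |\gamma-32|,\ |h-24|,\ |r-28560|<\lambda^{-1}.
\]
\end{assumption}

We call $\frac23,10,32,24,28560$ the reference values. Until Section~\ref{sec:full}, the constants $c,C>0$ are uniform over this set. They may depend on a radius $R$, which will always be an absolute constant.

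We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $\|\cdot\|_{-1}$ for the norm of $H^{-1}$. For $u=(\psi,\tau,\theta)$ in $\V=D(A)^2\times H^1_0(\Omega)$ we put
\[
\|u\|^2=|A\psi|^2+|A\tau|^2+|A^{1/2}\theta|^2,\qquad
\|u\|_1^2=|A^{3/2}\psi|^2+|A^{3/2}\tau|^2+|A^{1/2}\theta|^2 .
\]
The form $(J(f,g),g')$ is totally antisymmetric on functions vanishing at the boundary. H\"older's and Sobolev's inequalities give $|A^{-3/4}J(f,Ag)|\le C|Af||Ag|$ and
\begin{equation}\label{J}
\|J(f,Ag)\|_{-1}\le C\min\big\{|A^{3/2}f||Ag|,\ |Af||A^{3/2}g|\big\}.
\end{equation}
Likewise $|A_o^{-1/4}J(\varphi,\theta)|\le C|A_o\varphi||\nabla\theta|$. Hence the theory of semilinear parabolic equations \cite[Chapter 3]{Henry} applies to \eqref{C} in $\V$, and for $\kappa>0$ to \eqref{M} in $\mathbb X=D(A)^2\times D(A_o)\times H_0^1(\Omega_o)$. Solutions are unique, depend continuously on the data, exist as long as they remain bounded, and are regular enough for the computations below. The semiflow $S(t)$ of \eqref{C} is smooth in the data.

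The eigenfunctions of $A$ are the modes $e^{ijkx}\sin nly$, with $j\in\mathbb Z$, $n\ge1$ and eigenvalue $s=j^2k^2+n^2l^2$. We use the orthogonal projections
\begin{itemize}
\item $\Pi_1$ on the modes $(\pm1,1)$, $\Pi_0$ on the mode $(0,2)$, and $\Pi_s=\Pi_1+\Pi_0$;
\item $\Pi_z$ on the remaining modes with $j=0$, and $\Pi_f$ on the remaining modes with $j\neq0$.
\end{itemize}
System \eqref{C} commutes with the zonal translations $\mathcal T_\alpha$ and with the reflection $u\mapsto(-\psi,\tau,\theta)(-x,y)$, which together form a group $O(2)$. It also commutes with the glide
\[
(Gu)(x,y)=-u(x+\pi/k,\ \pi/l-y).
\]
The fixed space $\V_G$ of $G$ is spanned by the modes with $j+n$ even. Apart from $(\pm1,1)$, where $s=1$, all of these have $s\ge4l^2\approx 8/3$.

\section{Energy Equations}

Let $E=|A^{1/2}\psi|^2+((A+F)\tau,\tau)+F\gamma|\theta|^2$. Testing \eqref{C} with $(\psi,\tau,F\theta)$ gives
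\begin{equation}\label{en}
\tfrac12\dot E+\nu|A\psi|^2\le FU(\p_x\psi,\tau).
\end{equation}
Next we test with $((A-F)\psi,A\tau,FA\theta)$. Since $J(\psi,A\psi)=J(\psi,(A-F)\psi)$, all the Jacobians and both terms containing $U$ cancel. We obtain
\begin{equation}\label{ens}
\tfrac12\ddt Q(u)+D(u)+F\lambda|A^{1/2}(\tau-\theta)|^2=0,
\end{equation}
where
\begin{align*}
Q(u)&=(A\psi,(A-F)\psi)+((A+F)\tau,A\tau)+F\gamma|A^{1/2}\theta|^2,\\
D(u)&=\nu(A^2\psi,(A-F)\psi)+\nu|A^{3/2}\tau|^2+Fh_a|A^{1/2}\tau|^2+Fh_o|A^{1/2}\theta|^2 .
\end{align*}
Since $Q+FE$ controls $\|u\|^2$ and $D\ge-CE$, all solutions of \eqref{C} are global.

Put $\eps=1/U$, so that $F=1+\eps^2r$, and rescale:
\[
\psi=\Psi+\eps p,\quad \Psi=\Pi_1\psi,\quad \tau=\eps q,\quad\theta=\eps\vt,\qquad w=(p,q,\vt),\qquad \|u\|_*^2=|\Psi|^2+\|w\|^2 .
\]
With $B_1=J(p,Ap)+J(q,Aq)$ and $B_2=J(p,Aq)+J(q,(A-F)p)$, system \eqref{C} becomes
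\begin{align}
&\dot\Psi+\nu\Psi+\p_x\Pi_1q+\eps\Pi_1J(\Psi,(A-1)p)+\eps^2\Pi_1B_1=0,\label{eP}\\
&\p_tAp+\nu A^2p+\Pi_1^\perp\big[\eps^{-1}\p_xAq+J(\Psi,(A-1)p)+\eps B_1\big]=0,\label{ep}\\
&\p_t(A+F)q+\nu A^2q+Fh_aq+F\lambda(q-\vt)+\eps^{-1}\p_x(A-F)p\notag\\
&\hspace{4cm}-r\p_x\Psi+J(\Psi,(A+\eps^2r)q)+\eps B_2=0,\label{eq}\\
&\gamma\p_t\vt+h_o\vt+\lambda(\vt-q)=0 .\label{et}
\end{align}
The heat exchange drops out of the equation for $m=(A+F)q+F\gamma\vt$:
\begin{equation}\label{em}
\p_tm+\nu A^2q+F(h_aq+h_o\vt)+\eps^{-1}\p_x(A-F)p-r\p_x\Psi+J(\Psi,(A+\eps^2r)q)+\eps B_2=0 .
\end{equation}

We will use the following inequality for real numbers $q,\vt$:
\begin{equation}\label{mode}
\nu s^2q^2+F(h_aq^2+h_o\vt^2)+\tfrac\lambda2(q-\vt)^2\ge\mu\big((s+F)q^2+F\gamma\vt^2\big).
\end{equation}
It holds with $\mu=\frac12$ for all $s\ge0$, and with $\mu=26.5$ for $s\ge16l^2$. Indeed, with $e=q-\vt$, the difference of the two sides is at least
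\[
\big[\nu s^2+Fh-\mu(s+F+F\gamma)\big]q^2-C|q||e|+(\tfrac\lambda2-C)e^2 .
\]
At the reference values and $F=1$, the bracket is $10s^2+24-\mu(s+33)$. This exceeds $4$ in both cases, because $16l^2=32/3$. So for large $\lambda$ the bracket exceeds $1$, and \eqref{mode} follows.

\begin{prop}[Uniform absorbing ball]\label{prop:abs}
Every solution of \eqref{C} in $\V_G$ satisfies $\|u(t)\|_*^2\le C\big(e^{-ct}\|u(0)\|_*^2+1\big)$.
\end{prop}

\begin{proof}
On $\V_G$ the quantity $W=Q(w)$ is equivalent to $\|w\|^2$. Dividing \eqref{ens} by $\eps^2$ and using \eqref{mode} with $\mu=\frac12$, we get
\[
\ddt\big(W-r|\Psi|^2\big)\le2\nu r|\Psi|^2-W .
\]
Moreover $|\Psi|^2\le E\le|\Psi|^2+C\eps^2W$, and \eqref{en} gives
\[
\tfrac12\dot E\le-\nu|\Psi|^2+F(\p_x\Psi,q)+C\eps W .
\]
To cancel the production term, let $g\in C_c^\infty(0,\pi/l)$ equal $-y$ outside two boundary layers of width $\delta^2$, with $|g'|\le C\delta^{-2}$. Since $\p_x\Psi$ vanishes linearly at the walls, $|(g'+1)\p_x\Psi|\le C\delta|\Psi|$. We test \eqref{em} with $g$. The $x$-derivatives disappear, and
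\[
-(J(\Psi,(A+\eps^2r)q),g)=(g'\p_x\Psi,(A+\eps^2r)q)\le-F(\p_x\Psi,q)+C\delta|\Psi|W^{1/2}.
\]
The other terms are bounded by $C_\delta(W^{1/2}+\eps W)$. Hence $\mathcal L=\frac12E+(m,g)+\frac1{4r}(W-r|\Psi|^2)$ satisfies
\[
\dot{\mathcal L}\le-\tfrac\nu2|\Psi|^2-\tfrac1{4r}W+C\delta|\Psi|W^{1/2}+C_\delta(W^{1/2}+\eps W).
\]
Fix a small absolute $\delta$. For small $\eps$ we get $\dot{\mathcal L}\le-c\|u\|_*^2+C$. Since $c\|u\|_*^2-C\le\mathcal L\le C\|u\|_*^2+C$, Gronwall's lemma concludes the proof.
\end{proof}

\section{Existence of the Inertial Manifold}

For $z=(X,Y,Z)\in\mathbb C^2\times\R$ let
\[
L(z)=\big(10(Y-X),\ (28-Z)X-Y,\ \Re(\bar XY)-\tfrac83Z\big).
\]
On $\R^3$ this is the classical Lorenz vector field. The group $O(2)$ acts on $(X,Y)$ by a common phase and by conjugation. We set
\[
|z|^2=3|X|^2+|Y|^2+Z^2,\qquad V(z)=\tfrac1{900}|X|^2+|Y|^2+(Z-28)^2,\qquad K=\{V\le850\}.
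\]

\begin{thm}[The Lorenz equations as inertial form]\label{thm:IM}
Under Assumption~\ref{ass} there are an embedding $\iota:K\to\V_G$ and a vector field $\tilde L$ on $K$, pointing inward on $\p K$, with the following properties. Both are $O(2)$-equivariant and of class $C^{1+1/100}$, and:
\begin{enumerate}
\item $\|\tilde L-L\|_{C^1(K)}\le C\lambda^{-1/2}$;
\item if $\dot z=\tilde L(z)$, then $\iota(z(t))$ solves \eqref{C};
\item for every $u\in\V_G$ there are $t_0\ge0$ and $z\in K$ such that
\[
\|S(t_0+t)u-S(t)\iota(z)\|_*\le Ce^{-25t},\qquad t\ge0,
\]
and $t_0$ can be chosen uniformly on bounded sets.
\end{enumerate}
\end{thm}

We first introduce coordinates, then estimate the fast variables, and finally construct the manifold.

\subsection{Slow and fast variables}

Define the slow temperature $\Theta=(A+F+F\gamma)^{-1}\Pi_sm$, and let $\Theta_i=\Pi_i\Theta$ for $i=0,1$. We define $z$ by
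\begin{equation}\label{z}
\Psi=a_1\Im(Xe^{ikx})\sin ly,\qquad \Theta_1=a_2\Re(Ye^{ikx})\sin ly,\qquad\Theta_0=-a_3Z\sin2ly .
\end{equation}
The positive constants $a_i$ are fixed, using the reference values of $k$ and $l$, by
\[
\tfrac83la_3=1020,\qquad 5la_1^2=\tfrac{107}3a_3,\qquad ka_2=10a_1 .
\]
A direct computation gives
\begin{equation}\label{triad}
\begin{aligned}
J(\Psi,A\Theta_1)&=\tfrac12a_1a_2kl\Re(\bar XY)\sin2ly,\\
J(\Psi,A\Theta_0)&=4a_1a_3kl^3Z\Re(Xe^{ikx})(\sin ly-\sin3ly).
\end{aligned}
\end{equation}
The harmonic $\sin 3ly$ will be balanced by the corrector $P(z)=-(A-F)^{-1}\Pi_1^\perp(\Psi\,\p_yA\Theta_0)$, which satisfies
\begin{equation}\label{corr}
J(\Psi,A\Theta)+\p_x(A-F)P=\Pi_sJ(\Psi,A\Theta).
\end{equation}
We write $w=(\eps P(z),\Theta,\Theta)+v$. The fast variable $v=(\tp,\tq,\tv)$ then ranges over
\[
\F=\big\{v\in\V:\ \Pi_1\tp=0,\ \ \Pi_s\big((A+F)\tq+F\gamma\tv\big)=0\big\},
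\]
and we put $\F_G=\F\cap\V_G$. The map $(\Psi,w)\mapsto(z,v)$ and its inverse are equivariant polynomials with uniformly bounded coefficients. The glide $G$ acts trivially on $z$. In the estimates below $|z|,\|v\|\le R$, and the prefix $\delta$ denotes the difference of a quantity at two such points.

The equation for $z$ consists of \eqref{eP} and of $\Pi_s$ applied to \eqref{em}. It contains neither $\lambda$ nor $\eps^{-1}$, because $\Pi_s\p_x(A-F)p=0$. For $v=0$, $\eps=0$ and the reference values, \eqref{triad} shows that it reads
\begin{gather*}
a_1(\dot X+10X)=ka_2Y,\qquad 34a_2(\dot Y+Y)=ka_1\big(r-\tfrac83la_3Z\big)X,\\
\tfrac{107}3a_3\big(\dot Z+\tfrac83Z\big)=\tfrac12a_1a_2kl\Re(\bar XY).
\end{gather*}
Since $k^2=\frac13$ and $r=28\cdot1020$, this is exactly $\dot z=L(z)$. In general, therefore, $\dot z=L(z)+\rho(z,v)$, where $\rho$ is a polynomial with
\begin{equation}\label{rho}
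|\rho|\le C(\|v\|+\lambda^{-1}),\qquad|\delta\rho|\le C(\|v\|+\lambda^{-1})|\delta z|+C\|\delta v\| .
\end{equation}

\begin{rem}
The Prandtl number of the limit system is $\nu(2+\gamma)/(\nu+h)$. Without the ocean $(\gamma=0)$ it could not exceed $2$.
\end{rem}

We substitute the decomposition of $w$ in \eqref{ep}--\eqref{et}, use \eqref{corr}, and express $\dot\Theta$ and $\dot P$ through the equation for $z$. This gives
\begin{equation}\label{fast}
\begin{aligned}
&\p_tA\tp+\nu A^2\tp+\Pi_1^\perp\big[\eps^{-1}\p_xA\tq+J(\Psi,(A-F)\tp)\big]=N_1,\\
&\p_t(A+F)\tq+\nu A^2\tq+Fh_a\tq+F\lambda(\tq-\tv)+\eps^{-1}\p_x(A-F)\tp+J(\Psi,A\tq)=f_1+N_2,\\
&\gamma\p_t\tv+h_o\tv+\lambda(\tv-\tq)=f_2 .
\end{aligned}
\end{equation}
Here
\[
f_1=r\p_x\Psi-\Pi_sJ(\Psi,A\Theta)-(A+F)\dot\Theta-(\nu A^2+Fh_a)\Theta,\qquad f_2=-\gamma\dot\Theta-h_o\Theta
\]
lie in the range of $\Pi_s$, and
\begin{align*}
N_1&=-\eps\Pi_1^\perp\big[A\dot P+\nu A^2P+J(\Psi,(A-1)P+\eps r\tp)+B_1\big],\\
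N_2&=-\eps\big[\eps rJ(\Psi,q)+B_2\big].
\end{align*}
Both $f$ and $N$ are polynomials in $(z,v)$. Using \eqref{J}, with the stronger norm always on the difference, we find
\begin{equation}\label{fN}
\begin{aligned}
|f|&\le C,&\qquad |\delta f|&\le C(|\delta z|+\|\delta v\|),\\
\|N\|_{-1}&\le C\eps(1+\|v\|_1),&\|\delta N\|_{-1}&\le C\eps(|\delta z|+\|\delta v\|_1).
\end{aligned}
\end{equation}
We abbreviate \eqref{fast} as $\dot v=\mathcal G(z,v)$. By construction $\mathcal G(z,\cdot)$ is tangent to $\F$ and to $\F_G$ for every $z$.

\subsection{Decay of the fast variables}

On the range of $\Pi_f$ the operator $\p_x$ has a bounded inverse. We define
\begin{align*}
H(v)&=Q(v)+4F\lambda\eps\,(\p_x^{-1}\Pi_fA\tp,\tv),\\
\tilde D(v)&=D(v)+\tfrac\lambda2\Big(|A^{1/2}\Pi_z(\tq-\tv)|^2+|A^{1/2}\Pi_z^\perp\tq|^2+|A^{1/2}\Pi_z^\perp\tv|^2\Big).
\end{align*}
The correction in $H$ is at most $C\lambda^{-2}\|v\|^2$. It turns the damping of $\tq-\tv$ into a damping of $\tq$ and $\tv$ separately.

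\begin{lem}\label{lem:lin}
Let $v(t)\in\F$ solve \eqref{fast} for arbitrary $\Psi=\Pi_1\Psi$ with $|\Psi|\le CR$, arbitrary $f=\Pi_sf$, and arbitrary $N\in L^2_tH^{-1}$. Then
\[
\tfrac12\ddt H(v)+\tilde D(v)\le C\|N\|_{-1}\|v\|_1+C\lambda^{-1}\big(|f|^2+\|v\|_1^2\big).
\]
\end{lem}

\begin{proof}
Test \eqref{fast} with $((A-F)\tp,A\tq,FA\tv)$. As in \eqref{ens}, the Jacobians and the terms with $\eps^{-1}$ cancel, so
\[
\tfrac12\ddt Q(v)+D(v)+F\lambda|A^{1/2}(\tq-\tv)|^2\le C\|N\|_{-1}\|v\|_1+C|f|\big(|\Pi_s\tq|+|\Pi_s\tv|\big).
\]
The first and third equations of \eqref{fast}, with $\Pi_ff_2=0$, give
\[
\ddt(\p_x^{-1}\Pi_fA\tp,\tv)=-\eps^{-1}(\Pi_fA\tq,\tv)+O\big(\lambda\|v\|_1^2+\|N\|_{-1}\|v\|_1\big).
\]
Add $2F\lambda\eps$ times this identity to the previous inequality. The mixed term in $F\lambda|A^{1/2}\Pi_f(\tq-\tv)|^2$ cancels, and the error is admissible because $\lambda^2\eps\le\lambda^{-1}$.

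On the modes of $\Pi_s$, the constraint defining $\F$ makes $\tv$ a negative multiple of $\tq$. So there too $|A^{1/2}(\tq-\tv)|^2\ge|A^{1/2}\tq|^2+|A^{1/2}\tv|^2$. Half of this term absorbs the contribution of $f$ by Young's inequality, at the cost $C\lambda^{-1}|f|^2$.
\end{proof}

On $\F_G$ we have $\tilde D\ge26.5\,Q$, as one checks mode by mode.
\begin{itemize}
\item For $\tp$, the ratio of the two forms is $\nu s\ge4\nu l^2=\frac{80}3+O(\lambda^{-1})$.
\item For $(\tq,\tv)$ on the modes of $\Pi_z$, we have $n\ge4$, and \eqref{mode} applies.
\item For $(\tq,\tv)$ on the other modes, $\nu s^2+\lambda/2\ge26.5(s+F)$ and $\lambda/2\ge26.5F\gamma$.
\end{itemize}
Also $\tilde D\ge c\|v\|_1^2$ on $\F_G$. Hence $\tilde D\ge26H+c\|v\|_1^2$ there, and $H^{1/2}$ is a Hilbert norm on $\F_G$, uniformly equivalent to $\|\cdot\|$.

Consider solutions of $\dot v=\mathcal G(z(t),v)$ in $\F_G$, for arbitrary continuous paths $z(t)$, with $|z|,\|v\|\le R$. Lemma~\ref{lem:lin} and \eqref{fN} give
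\begin{equation}\label{H1}
\ddt H(v)\le-52H(v)+C\lambda^{-1}.
\end{equation}
The difference of two such solutions also solves \eqref{fast}. Its forcing consists of $\delta f$, $\delta N$ and two Jacobians with first argument $\delta\Psi$, whose $H^{-1}$ norms are at most $C|\delta z|\|v\|$. Therefore
\begin{equation}\label{H2}
\ddt H(\delta v)\le-52H(\delta v)+C\big(\lambda^{-1}+\|v\|^2\big)|\delta z|^2 .
\end{equation}

\subsection{Construction of the manifold}

\begin{proof}[Proof of Theorem~\ref{thm:IM}]
We need two properties of $L$. First, completing squares,
\begin{equation}\label{trap}
\tfrac12DV(z)L(z)=\tfrac1{90}\big(\Re(\bar XY)-|X|^2\big)-|Y|^2-\tfrac83Z(Z-28)\le837-0.996\,V(z).
\end{equation}
The right-hand side is less than $-4$ for $V\ge845$. Second, let $V(z)\le900$, $\xi\in\mathbb C^2\times\R$ and $\varrho^2=|\xi_2|^2+\xi_3^2$. The terms containing $X$ cancel in $\langle DL(z)\xi,\xi\rangle$, and $|Y|^2+(Z-28)^2\le30^2$. Thus
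\begin{equation}\label{mono}
-\langle DL(z)\xi,\xi\rangle\le30|\xi_1|^2+60|\xi_1|\varrho+\tfrac83\varrho^2\le24.5\big(3|\xi_1|^2+\varrho^2\big)=24.5|\xi|^2 .
\end{equation}
The gap between this rate and the rate $26$ in \eqref{H2} is what we will use.

Let $B=\{v\in\F_G:H(v)\le C_1/\lambda\}$, with $C_1$ a large absolute constant. By Proposition~\ref{prop:abs}, every solution in $\V_G$ eventually satisfies $|z|,\|v\|\le R$. By \eqref{H1}, $v$ then enters $B$ and stays there. By \eqref{rho} and \eqref{trap}, $z$ then enters $\{V\le845\}$ and stays there. All entrance times are uniform on bounded sets.

We now modify the equations outside $K\times B$. Let $\chi$ be a smooth function of $V$ with values in $[0,1]$, equal to $1$ for $V\le870$ and to $0$ for $V\ge900$. Let $\Phi$ be a smooth convex nondecreasing function of $V$, zero for $V\le850$ and affine with a large slope for $V\ge860$. Then $\Phi$ is convex in $z$, and for $V\ge860$ its Hessian dominates the bounded derivative of $\chi L$. So $\hat L=\chi L+\nabla\Phi$ satisfies $\langle D\hat L\,\xi,\xi\rangle\ge-24.5|\xi|^2$ everywhere. Consider the equivariant system
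\[
\dot z=\hat L(z)+\rho(\chi z,v),\qquad\dot v=\mathcal G(\chi z,v).
\]
By \eqref{H1} it defines a semiflow on $(\mathbb C^2\times\R)\times B$. Its nonlinearity has bounded first and second derivatives there, and hence so does its time-one map \cite[Section 3.4]{Henry}. By \eqref{rho} and \eqref{H2}, any two solutions satisfy
\[
\ddt|\delta z|^2\ge-50|\delta z|^2-C_0H(\delta v),\qquad\ddt H(\delta v)\le-52H(\delta v)+\eta^2|\delta z|^2,
\]
with $C_0$ absolute and $\eta^2=C/\lambda$.

Lemma~\ref{lem:graph} provides an invariant graph $v=\Gamma(z)$. We let $\iota(z)$ be the state with coordinates $(z,\Gamma(z))$ and set $\tilde L(z)=L(z)+\rho(z,\Gamma(z))$. Both $\Gamma$ and its Lipschitz constant are $O(\lambda^{-1/2})$, so \eqref{rho} gives the first claim. By \eqref{trap}, $\tilde L$ points inward on $\p K$. The second claim holds because the equations were not changed on $K\times B$. Finally, a solution that stays in $\{V\le845\}\times B$ is tracked exponentially by an orbit on the graph. That orbit lies over $K$ after a uniform time, which gives the third claim.
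\end{proof}

\section{Structure and Stability of the Global Attractor}

We call a compact invariant set \emph{asymptotically stable} if it uniformly attracts one of its neighbourhoods. By a \emph{Lorenz attractor} of a three-dimensional flow we mean a transitive, asymptotically stable set that contains an equilibrium and is singular hyperbolic. The last condition means that its equilibria are hyperbolic and that there is a dominated splitting $E^s\oplus E^{cu}$, with contraction along the line $E^s$ and expansion of area in the plane $E^{cu}$. In particular, every invariant measure on it has a positive Lyapunov exponent. We use three known results.
\begin{enumerate}
\item[(L1)] The field $L$ on $\R^3$ has a Lorenz attractor, and every field $C^1$-close to $L$ near it has a Lorenz attractor nearby (\cite{Tucker,MPP}; see \cite[Section 2]{AM} for this formulation).
\item[(L2)] A singular hyperbolic attracting set of a field with H\"older derivative carries finitely many ergodic SRB measures. Their basins cover Lebesgue almost all of its basin of attraction \cite[Theorem A]{Ara}.
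\item[(L3)] The Lorenz attractor of $L$ is a homoclinic class \cite{AP}. In particular it contains a hyperbolic periodic orbit with a transverse homoclinic orbit.
\end{enumerate}
By \eqref{trap}, the attractor of $L$ lies in the interior of $K_\R=K\cap\R^3$. By equivariance, $\tilde L$ is tangent to $K_\R$. Let $\cA_\R$ be its maximal invariant set there.

\begin{thm}[Lorenz attractors for the core system]\label{thm:att}
Under Assumption~\ref{ass} the following hold.
\begin{enumerate}
\item The global attractor of \eqref{C} in $\V_G$ is $\cA=\bigcup_\alpha\mathcal T_\alpha\iota(\cA_\R)$.
\item The flow of $\tilde L$ on $K_\R$ has a Lorenz attractor $\Lambda$. Lebesgue almost every point of its basin is generic for one of finitely many ergodic SRB measures.
\item The sets $\cA$ and $\hat\Lambda=\bigcup_\alpha\mathcal T_\alpha\iota(\Lambda)$ are asymptotically stable in the whole phase space $\V$.
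\end{enumerate}
\end{thm}

The second claim follows from Theorem~\ref{thm:IM}, (L1) and (L2). We prove the other two in turn.

\subsection{Locking of the phase}

By Theorem~\ref{thm:IM}, the compact set $\iota(K)$ attracts the bounded subsets of $\V_G$. So the global attractor exists, and it is the image under $\iota$ of the union of the complete orbits of $\tilde L$ in $K$.

Let $\Xi=\Im(\bar XY)=\det(\mathbf a,\mathbf b)$, where $(X,Y)=\mathbf a+i\mathbf b$ with $\mathbf a,\mathbf b\in\R^2$. Let $g\in\mathbb C^2$ denote the first two components of $\tilde L-L$. Then
\[
\dot\Xi=-11\,\Xi+\det(\Re g,\mathbf b)+\det(\mathbf a,\Im g).
\]
To estimate the last two terms at a given point, we rotate the phase so that $X^2+Y^2$ is real. Then $\mathbf a\perp\mathbf b$ and $|\Xi|=|\mathbf a||\mathbf b|$. Equivariance under $(X,Y)\mapsto\pm(\bar X,\bar Y)$ shows that $\Im g$ vanishes where $\mathbf b=0$ and that $\Re g$ vanishes where $\mathbf a=0$. Hence $|\Im g|\le C\lambda^{-1/2}|\mathbf b|$ and $|\Re g|\le C\lambda^{-1/2}|\mathbf a|$, and so
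\[
|\dot\Xi+11\,\Xi|\le C\lambda^{-1/2}|\Xi| .
\]
It follows that $\Xi=0$ on every complete orbit in $K$. Such an orbit is therefore a rotation of a real one, which proves the first claim.

\subsection{Perturbations without symmetry}

Outside $\V_G$ the form $Q$ is no longer positive on the fast variables, because of the zonal flow $\tp=\sin ly$. This mode needs a separate estimate.

\begin{lem}\label{lem:odd}
As long as a solution of \eqref{C} in $\V$ satisfies $\|u\|_*\le R$, we have
\[
\|u(t)-Gu(t)\|_*\le Ce^{-ct}\|u(0)-Gu(0)\|_* .
\]
\end{lem}

\begin{proof}
We take differences between the solutions $u$ and $Gu$. Then $\delta z=0$ and $\delta v=\delta w$. Put $e=\sin ly$ and $M=(A\delta p,e)$. Every other mode of $\delta p$ has $s-F\ge c$. Together with \eqref{mode} for $\mu=\frac12$, this gives
\[
H(\delta v)\ge c\|\delta v\|^2-CM^2,\qquad\tilde D(\delta v)\ge c\|\delta v\|_1^2-CM^2 .
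\]
Lemma~\ref{lem:lin} and \eqref{fN} then yield $\ddt H(\delta v)\le-c\|\delta v\|^2+CM^2$.

Now test the difference of \eqref{ep} with $e$, and the difference of \eqref{em} with $\Psi e'$, which is an eigenfunction of $A$. We obtain
\[
\dot M+\nu l^2M=-(\p_x(A-F)\delta p,\Psi e')+O(\eps\|\delta v\|)=\eps(\p_t\delta m,\Psi e')+O(\eps\|\delta v\|).
\]
Since $|\dot\Psi|\le C$, the quantity $\hat M=M-\eps(\delta m,\Psi e')$ satisfies $\ddt\hat M^2\le-c\hat M^2+C\eps^2\|\delta v\|^2$. For a large absolute $C_2$ and small $\eps$, the functional $H(\delta v)+C_2\hat M^2$ is therefore equivalent to $\|\delta v\|^2$ and decays exponentially.
\end{proof}

We now prove the third claim, measuring distances with $\|\cdot\|_*$. Let $\mathcal U$ be the unit neighbourhood of $\cA$ in $\V_G$. By Proposition~\ref{prop:abs}, its forward orbit lies in a ball of absolute radius $R-1$. Choose $T$ so that $S(T)\mathcal U$ is within $\frac12$ of $\cA$, and write $u^\pm=\frac12(u\pm Gu)$.

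Suppose that $u^+(0)\in\mathcal U$ and $\|u^-(0)\|_*\le\delta_0$. If $\delta_0$ is small, continuous dependence keeps $u(t)$ within $\frac14$ of $S(t)u^+(0)$ on $[0,T]$. Hence $\|u\|_*\le R$ on this interval and $u^+(T)\in\mathcal U$. If $\|u^-(0)\|_*\le\delta_0/C$, Lemma~\ref{lem:odd} allows us to repeat this step indefinitely, and $u^-(t)\to0$ uniformly. For each fixed $t$, the distance from $u(nT+t)$ to $S(t)\mathcal U$ then tends to zero as $n\to\infty$, uniformly in the data and locally uniformly in $t$. Thus $\cA$ is asymptotically stable in $\V$.

Points of $\cA$ near $\hat\Lambda$ are translates of points $\iota(z)$ with $z\in\cA_\R$ near $\Lambda$. So for some $\varrho>0$, the set $\hat\Lambda$ attracts its $2\varrho$-neighbourhood in $\cA$, and some $S(T')$ maps this neighbourhood to within $\varrho/2$ of $\hat\Lambda$. An orbit starting sufficiently near $\hat\Lambda$ stays as near to $\cA$ as we wish. By continuity it remains within $\varrho$ of $\hat\Lambda$ at the times $nT'$. Since it also converges uniformly to $\cA$, it converges uniformly to $\hat\Lambda$. This completes the proof of Theorem~\ref{thm:att}.

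\section{Chaos in the Complete Model}\label{sec:full}

\begin{thm}[Positive entropy for MAOOAM]\label{thm:full}
Fix parameters as in Assumption~\ref{ass}, together with $r_o\ge0$ and $L_R>0$. There is $\varsigma_*>0$ such that, whenever $\kappa>0$ and $\varsigma<\varsigma_*$ in \eqref{small}, system \eqref{M} has a compact invariant set in $\mathbb X$ with positive topological entropy. The same $\varsigma_*$ works in a neighbourhood of the fixed parameters.
\end{thm}

The perturbation breaks the symmetries, and it is singular at the coast of the ocean. We therefore use an argument that needs only closeness in $C^0$. In this section constants may depend on the fixed parameters, and $o(1)$ refers to $\varsigma\to0$, uniformly in time and in the initial data considered.

\subsection{Comparison with the core system}

The set $\cN=\bigcup_\alpha\mathcal T_\alpha\iota(K_\R)$ is compact and forward invariant for \eqref{C}, and it contains $\cA$. To a solution of \eqref{M} we attach an auxiliary temperature $\tilde\theta\in H^1_0(\Omega)$, defined by
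\[
\gamma\p_t\tilde\theta+h_o\tilde\theta+\lambda(\tilde\theta-\tau)=0,
\]
and we put $\tilde u=(\psi,\tau,\tilde\theta)$. Let $b=\varsigma^{1/3}$. Let $\chi_b(x)\in[0,1]$ vanish at the coast $x\in\{0,2\pi/k\}$ and equal $1$ at distance at least $b$ from it, with $|\chi_b'|\le C/b$. We consider the initial data
\begin{equation}\label{data}
\tilde u(0)\in\iota(K_\R),\qquad\varphi(0)=0,\qquad\theta(0)=\chi_b\tilde\theta(0).
\end{equation}

\begin{lem}\label{lem:comp}
For small $\varsigma$ these solutions are global, and the union of their orbits is precompact in $\mathbb X$. Moreover $|\theta-\tilde\theta|=o(1)$ and $\operatorname{dist}(\tilde u,\cN)=o(1)$, and $\tilde u$ solves \eqref{C} up to terms of size $o(1)$ in $L^2$ in the first two equations.
\end{lem}

\begin{proof}
We first work on a time interval on which $\operatorname{dist}(\tilde u,\cN)\le1$. Testing the equation for $\varphi$ with $A_o\varphi$ gives $|A_o\varphi|\le C\varsigma$.

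Next we test the equation for $\theta$ with $\theta^7$. The Jacobian vanishes. The diffusion and the emission term $\sigma_B(|T_o|^3T_o-T_*^4)$ have the good sign, and the remaining sources are bounded in $L^8$. Since $\lambda_0>0$, we get $|\theta|_{L^8}\le C$. Taylor's formula now gives, in $L^2$,
\[
\mathcal Q_a=\epsilon_ah(\theta-2\tau)+O(\varsigma),\qquad\mathcal Q_o=\epsilon_ah\tau-h\theta+O(\varsigma).
\]
Consequently $e=\theta-\chi_b\tilde\theta\in H_0^1(\Omega_o)$ satisfies $e(0)=0$ and
\[
\gamma\p_te+(h_o+\lambda)e+\gamma J(\varphi,\theta)+\kappa A_o\theta=\lambda(1-\chi_b)\tau+O(\varsigma).
\]
We test with $e$ and use
\begin{gather*}
\kappa(\nabla\theta,\nabla e)\ge-\tfrac\kappa4|\nabla(\chi_b\tilde\theta)|^2\ge-C\varsigma b^{-2},\qquad |(1-\chi_b)\tau|^2\le Cb,\\
|(J(\varphi,\theta),e)|=|(J(\varphi,\chi_b\tilde\theta),e)|\le|\nabla\varphi|_{L^4}|\nabla(\chi_b\tilde\theta)|\,|e|_{L^4}\le C\varsigma b^{-1}.
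\end{gather*}
This gives $|e|^2\le C\varsigma^{1/3}$, and hence $|\theta-\tilde\theta|=o(1)$. So $\tilde u$ solves \eqref{C} up to $o(1)$ in $L^2$.

Testing with $A_o\theta$ and using $|(J(\varphi,\theta),A_o\theta)|\le C|\theta|^{1/4}|A_o\theta|^{7/4}$ bounds $\theta$ in $H^1_0$, with a constant depending on $\kappa$. Thus the solution is bounded in $\mathbb X$ on our interval.

It remains to keep $\tilde u$ near $\cN$. By Theorem~\ref{thm:att}, $\cA$ attracts a neighbourhood of $\cN$ in $\V$. Given $\delta\in(0,\frac12)$, choose $\delta'<\delta$ and $T$ with the following property: orbits of \eqref{C} starting within $\delta'$ of $\cN$ stay within $\delta$ of it, and are within $\delta'/2$ of it at time $T$. For small $\varsigma$, the error terms move such an orbit by less than $\delta'/2$ during a time $T$. By induction, $\operatorname{dist}(\tilde u,\cN)\le2\delta$ for all times. Precompactness follows from boundedness, parabolic smoothing and the compactness of the set of data \eqref{data}.
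\end{proof}

\subsection{Construction of the horseshoe}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
The zonal phase of the solutions may now drift. We therefore use the translation invariant observable
\[
\mathbf y=\pi(z)=\big(|X|^2-|Y|^2,\ 2\Re(\bar XY),\ Z\big)\in\R^3,
\]
where $z$ is computed from $(\psi,\tau,\theta)$ by \eqref{z}. It is continuous on $\mathbb X$. On $\R^3$ the map $\pi$ identifies exactly $(X,Y,Z)$ with $(-X,-Y,Z)$, and it is a local diffeomorphism off the $Z$-axis. So $\tilde L$ induces a semiflow $\ell_t$ on $\pi(K_\R)$. By Lemma~\ref{lem:comp}, for every fixed $T$,
\begin{equation}\label{pseudo}
|\mathbf y(t+s)-\ell_s\mathbf y(t)|=o(1)\qquad\text{for }0\le s\le T,\text{ whenever }\mathbf y(t)\in\pi(K_\R).
\end{equation}

The transverse homoclinic orbit of (L3) persists for $\tilde L$. Its closure avoids the invariant $Z$-axis, so it projects to a transverse homoclinic orbit of $\ell_t$. The Smale-Birkhoff construction then provides:
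\begin{itemize}
\item a cross-section $\Sigma$ with coordinates $(\xi_1,\xi_2)\in(-3,3)^2$, and a flow box $\{\ell_s\zeta:\zeta\in\Sigma,\ |s|<s_*\}$ in the interior of $\pi(K_\R)$;
\item disjoint compact subsets $\mathcal R_0,\mathcal R_1$ of $\mathcal R=[-1,1]^2$, with continuous times of return $t_i:\mathcal R_i\to[2,T]$ to $\Sigma$.
\end{itemize}
Call a path in $\mathcal R$ \emph{crossing} if it joins the sides $\xi_1=\pm1$. The construction ensures that, for $i=0,1$, every crossing path has a subpath in $\mathcal R_i$ whose image under $\zeta\mapsto\ell_{t_i(\zeta)}\zeta$ lies in $[-2,2]\times[-\frac12,\frac12]$ and joins the sides $\xi_1=\pm2$.

Lift a crossing path $\zeta_0$ to $K_\R$, consider the corresponding path of data \eqref{data}, and set $s_0=0$. Fix a word $(i_0,\dots,i_{n-1})\in\{0,1\}^n$. We construct nested subpaths of data, carrying continuous times $s_j$ and crossing paths $\zeta_j$, such that
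\[
|\mathbf y(s_j)-\zeta_j|=o(1).
\]
Given these for $j$, restrict to the subpath on which $\zeta_j\in\mathcal R_{i_j}$ as above, and let $t=s_j+t_{i_j}(\zeta_j)$. By \eqref{pseudo}, $\mathbf y(t)$ is within $o(1)$ of the return of $\zeta_j$. Write $\mathbf y(t)=\ell_\sigma\zeta_{j+1}$ in the flow box and set $s_{j+1}=t-\sigma$. Then $\sigma=o(1)$, and a subpath of $\zeta_{j+1}$ is crossing. The bound on $|\mathbf y(s_{j+1})-\zeta_{j+1}|$ follows from \eqref{pseudo} over the time $|\sigma|$ alone, so the errors do not accumulate with $j$. Thus every word is realized by a solution, with $s_n\le n(T+1)$.

Fix a small $\delta>0$. Suppose that two of these solutions, the second marked by primes, satisfy $|\mathbf y-\mathbf y'|\le\delta$ on $[0,n(T+1)]$. Assume that $|s_j-s_j'|<s_*/2$, which holds for $j=0$. Then $\zeta_j$ and $\ell_{s_j-s_j'}\zeta_j'$ are within $\delta+o(1)$ of each other. In flow box coordinates this gives
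\[
|\zeta_j-\zeta_j'|+|s_j-s_j'|\le C\delta+o(1).
\]
Hence $i_j=i_j'$ and $|s_{j+1}-s'_{j+1}|<s_*/2$. By induction the two words coincide.

So there are $2^n$ orbits that are $\delta$-separated by $\mathbf y$ before time $n(T+1)$. They lie in the closure of the union of the orbits in Lemma~\ref{lem:comp}, which is compact and forward invariant. The entropy on this set is at least $\log2/(T+1)$, and it equals the entropy on its maximal invariant subset.

Finally, after rescaling to a fixed rectangle, the solutions of \eqref{C} depend continuously on its coefficients over bounded time intervals. The a priori estimates in Lemma~\ref{lem:comp} are locally uniform in all parameters. A small change of the fixed parameters therefore only adds a small error in \eqref{pseudo}, and the argument is unchanged.
\end{proof}

\appendix
\section{Invariant graphs from a cone inequality}

The following lemma is a version of a classical argument \cite{MPS,Zelik}. We include the proof because we need its precise form.

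\begin{lem}\label{lem:graph}
Let $B$ be a closed ball centred at $0$ in a Hilbert space. Let $\mathcal S(t)$ be a continuous semiflow on $\R^n\times B$ whose time-one map is $C^2$ with bounded first and second derivatives. Suppose that differences of orbits satisfy
\[
\ddt|\delta z|^2\ge-50|\delta z|^2-C_0\|\delta v\|^2,\qquad\ddt\|\delta v\|^2\le-52\|\delta v\|^2+\eta^2|\delta z|^2,
\]
with $4C_0\eta^2\le1$. Then there is an $\eta$-Lipschitz map $\Gamma:\R^n\to B$ of class $C^{1+1/100}$ whose graph is invariant. For every orbit there is an orbit on the graph such that
\[
\eta|\delta z(t)|\le\|\delta v(t)\|\le e^{-25t}\operatorname{diam}B .
\]
Moreover, $\Gamma$ commutes with every symmetry of $\mathcal S$ that acts linearly on each factor.
\end{lem}

\begin{proof}
For $a\in\{\eta,2\eta\}$ let $\mathcal C_a=\|\delta v\|^2-a^2|\delta z|^2$. The hypotheses give
\begin{equation}\label{cone}
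\dot{\mathcal C}_a\le-51\,\mathcal C_a,\qquad\text{and}\qquad\ddt|\delta z|^2\ge-50.25|\delta z|^2\quad\text{when }\mathcal C_\eta\le0 .
\end{equation}

\emph{Existence.} On any $\eta$-Lipschitz graph over $\R^n$, \eqref{cone} shows that the continuous map $z(0)\mapsto z(T)$ is injective with Lipschitz inverse. Its range is closed, and it is open by invariance of domain. So $\mathcal S(T)$ maps the graph onto another $\eta$-Lipschitz graph over $\R^n$. Let $\Gamma_T$ describe the image of $\R^n\times\{0\}$. For $T'>T$, the first inequality in \eqref{cone} gives $\|\Gamma_{T'}(z)-\Gamma_T(z)\|^2\le e^{-51T}(\operatorname{diam}B)^2$. The limit $\Gamma$ is $\eta$-Lipschitz, invariant and equivariant.

\emph{Tracking.} Compare a given orbit with the orbit on the graph that has the same $z(T)$. Then $\mathcal C_\eta(T)\ge0$, so $\mathcal C_\eta\ge0$ on $[0,T]$. On this interval $\eta|\delta z|\le\|\delta v\|$ and $\ddt\|\delta v\|^2\le-51\|\delta v\|^2$. In particular $\delta z(0)$ is bounded, and we let $T\to\infty$ along a subsequence.

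\emph{Regularity.} The integrated form of \eqref{cone} passes to the linearized dynamics. Fix a backward orbit $(u_{-j})_{j\ge0}$ on the graph, with $u_0=(z,\Gamma(z))$. Push $\R^n\times\{0\}$ forward from time $-T$ by the linearized dynamics. This gives linear graphs of slope at most $\eta$. By \eqref{cone}, those obtained at time $0$ from $T$ and from $T'>T$ differ by at most $\eta e^{-(51-50.25)T/2}$. They therefore converge to an invariant family of linear maps $\mathcal L_j$ along $u_{-j}$.

Call $\delta v-\mathcal L_j\delta z$ the defect of a vector at time $-j$. Consider a linearized solution on $[-j,0]$ with initial defect $e$. Subtracting a solution that lies in the linear graphs, we may assume $\delta z(0)=0$ without changing any defect. The square of the final defect is then
\[
\mathcal C_{2\eta}(0)\le e^{-51j}\,\mathcal C_{2\eta}(-j)\le2e^{-51j}\|e\|^2 .
\]

Now take a second backward orbit on the graph, ending over $z'$. By \eqref{cone}, its difference $\delta_j$ from $u_{-j}$ satisfies $\|\delta_j\|\le Ce^{25.125j}|z'-z|$. The sequence $\delta_j$ solves the linearized recursion up to errors of size $C\min\{\|\delta_j\|,\|\delta_j\|^2\}\le C\|\delta_j\|^{1.01}$. We sum the contributions of these errors to the defect at time $0$. Since $e^{-25.5j}\|\delta_j\|\to0$, we obtain
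\[
\|\Gamma(z')-\Gamma(z)-\mathcal L_0(z'-z)\|\le C\sum_{j\ge1}e^{-25.5j}\big(e^{25.125j}|z'-z|\big)^{1.01}\le C|z'-z|^{1.01}.
\]
The constant does not depend on $z$ or $z'$, so $\Gamma\in C^{1+1/100}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ara} V. Ara\'ujo. Finitely many physical measures for sectional-hyperbolic attracting sets and statistical stability. \emph{Ergodic Theory Dynam. Systems} 41 (2021).
\bibitem{AM} V. Ara\'ujo, I. Melbourne. Existence and smoothness of the stable foliation for sectional hyperbolic attractors. \emph{Bull. Lond. Math. Soc.} 49 (2017).
\bibitem{AP} A. Arroyo, E. Pujals. Dynamical properties of singular-hyperbolic attractors. \emph{Discrete Contin. Dyn. Syst.} 19 (2007).
\bibitem{CHOW} M. Cai, M. Hernandez, K. W. Ong, S. Wang. Baroclinic instability and transitions in a two-layer quasigeostrophic channel model. arXiv:1705.07989.
\bibitem{MAOOAM} L. De Cruz, J. Demaeyer, S. Vannitsem. The Modular Arbitrary-Order Ocean-Atmosphere Model: MAOOAM v1.0. \emph{Geosci. Model Dev.} 9 (2016).
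\bibitem{deSwart} H. E. de Swart. Low-order spectral models of the atmospheric circulation: a survey. \emph{Acta Appl. Math.} 11 (1988).
\bibitem{DC} C. R. Doering, P. Constantin. Energy dissipation in shear driven turbulence. \emph{Phys. Rev. Lett.} 69 (1992).
\bibitem{FPTZ} A. Farhat, R. L. Panetta, E. S. Titi, M. Ziane. Long-time behavior of a two-layer model of baroclinic quasi-geostrophic turbulence. \emph{J. Math. Phys.} 53 (2012).
\bibitem{FKC} F. Fornasaro, T. Kuna, G. Carigi. Well-posedness and long time dynamics for a quasi-geostrophic ocean-atmosphere model with radiation balance. arXiv:2512.19556.
\bibitem{FGM} A. C. Fowler, J. D. Gibbon, M. J. McGuinness. The complex Lorenz equations. \emph{Physica D} 4 (1982).
\bibitem{GM} J. D. Gibbon, M. J. McGuinness. A derivation of the Lorenz equations for some unstable dispersive physical systems. \emph{Phys. Lett. A} 77 (1980).
\bibitem{Henry} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.
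\bibitem{KY} J. Kennedy, J. A. Yorke. Topological horseshoes. \emph{Trans. Amer. Math. Soc.} 353 (2001).
\bibitem{KP} P. Klein, J. Pedlosky. A numerical study of baroclinic instability at large supercriticality. \emph{J. Atmos. Sci.} 43 (1986).
\bibitem{Lorenz} E. N. Lorenz. Deterministic nonperiodic flow. \emph{J. Atmos. Sci.} 20 (1963).
\bibitem{MPS} J. Mallet-Paret, G. R. Sell. Inertial manifolds for reaction diffusion equations in higher space dimensions. \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{Mar} C. Marchioro. An example of absence of turbulence for any Reynolds number. \emph{Comm. Math. Phys.} 105 (1986).
\bibitem{MPP} C. A. Morales, M. J. Pacifico, E. R. Pujals. Robust transitive singular sets for 3-flows are partially hyperbolic attractors or repellers. \emph{Ann. of Math.} 160 (2004).
\bibitem{NS} \emph{The Navier-Stokes equations are chaotic}. Preprint, arXiv:2612.09214.
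\bibitem{Ped} J. Pedlosky. Finite-amplitude baroclinic waves with small dissipation. \emph{J. Atmos. Sci.} 28 (1971).
\bibitem{PF} J. Pedlosky, C. Frenzen. Chaotic and periodic behavior of finite-amplitude baroclinic waves. \emph{J. Atmos. Sci.} 37 (1980).
\bibitem{Tucker} W. Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.} 2 (2002).
\bibitem{Vak} S. Vakulenko. Strange attractors for Oberbeck-Boussinesq model. arXiv:1901.01254.
\bibitem{VDDG} S. Vannitsem, J. Demaeyer, L. De Cruz, M. Ghil. Low-frequency variability and heat transport in a low-order nonlinear coupled ocean-atmosphere model. \emph{Physica D} 309 (2015).
\bibitem{Vil} C. Villani. Hypocoercivity. \emph{Mem. Amer. Math. Soc.} 202 (2009).
\bibitem{Zelik} S. Zelik. Inertial manifolds and finite-dimensional reduction for dissipative PDEs. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014).
\end{thebibliography}

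\end{document}
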